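\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{assumption}[subsection]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\mathcal G}\newcommand{\D}{\mathcal D}\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}\newcommand{\Cp}{\mathcal C}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\IM}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The bulk-edge correspondence on percolating networks and fractals}
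\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the edge states of a two-dimensional topological insulator do not need a bulk. We restrict a weakly disordered insulator with Chern number $\nu$ to a thick enough planar network which percolates uniformly and has an infinite edge. We prove that absolutely continuous spectrum of multiplicity at least $|\nu|$ fills the gap. The corridors of the network may have bounded width, and its holes may have all sizes. If the sample does not percolate, any positive density of vacancies destroys this spectrum. As an application, we show that Sierpi\'nski carpets of dimension arbitrarily close to one carry absolutely continuous edge spectrum and have Hall conductance exactly $\nu$.
\end{abstract}

\maketitle

\section{Introduction}

The edge Hamiltonian of a topological insulator is a Toeplitz operator, namely the compression of the bulk Hamiltonian to the sample. For a half-plane, the {\em bulk-edge correspondence} equates its spectral flow with the Chern number $\nu$ of the bulk \cite{Ha,KRS,GP}. Braverman \cite{Br} showed that this is the simplest case of an index theorem for families of Toeplitz operators on strongly pseudoconvex domains. The physical content of the correspondence is that the edge conducts in spite of disorder: absolutely continuous spectrum fills the gap \cite{BW}. We ask which samples have this property.

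Curved edges were studied by Ludewig and Thiang \cite{LT}. Drouot and Zhu \cite{DZ} proved that the gap closes if the sample and its complement contain arbitrarily large balls, and that it can stay open for a strip. Drouot, Shapiro and Zhu \cite{DSZ} obtained absolutely continuous spectrum when both sets contain parabolic regions. Mobility gaps are treated in \cite{EGS,BY}. In all these positive results the sample contains arbitrarily large pieces of the bulk material.

A fractal contains no such pieces. Yet edge transport has been seen on fractals, both numerically \cite{BCN,FHMF} and experimentally \cite{Bi}, while other computations \cite{IKY} found that the Hall conductivity of a carpet is not proportional to its Chern number. To our knowledge no rigorous bulk-edge correspondence was available for such samples. We show that the relevant property of the sample is {\em percolation}.

\subsection{A percolation criterion for edge states}
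Let $\G$ be an infinite connected subgraph of $\ZZ^2$, and replace each of its vertices by a $w\times w$ block of the insulator. Add a weak random potential and rare vacancies. Suppose that $\G$ {\em percolates uniformly}: for some $p<1$, in bond percolation with parameter $p$, the probability that a vertex lies in an infinite cluster is bounded below uniformly in the vertex. Our main result (Theorem~\ref{T:edge}) states that if $w$ is large and the sample has an infinite edge, then almost surely
\begin{equation}
 \text{multiplicity of the absolutely continuous spectrum}\ \ge\ |\nu|
\end{equation}
at almost every energy of a given interval in the gap. The width $w$ is fixed, and there is no restriction on the sizes of the holes. The criterion is sharp up to the word ``uniformly'', cf.\ Remark~\ref{R:sharp}.

\subsection{The quantum Hall effect on a Sierpi\'nski carpet}
We apply this to a family of carpets whose dimensions tend to one. A carpet filling a quadrant has absolutely continuous edge spectrum. For a carpet filling the plane, we prove that the Kubo formula converges at each Fermi energy in the interval and gives exactly $\nu$ (Theorem~\ref{T:carpet}). This happens although the Fermi projection is not exponentially localized. The Sierpi\'nski gasket, whose dimension is larger than that of some of these carpets, has pure point spectrum at any positive density of vacancies.

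\subsection{The method}
Every hole carries its own edge states, at energies inside the gap. A wave can tunnel into such a state, travel around the hole at no cost, and tunnel on. The known index arguments need decay away from the edge, and so they do not apply.

We first cover all the holes with absorbers, which restores exponential decay, and then remove the absorbers one hole at a time. This bounds the tunnelling amplitude by a sum over self-avoiding paths in the dual graph of $\G$, in which a hole of any size is one vertex (Proposition~\ref{P:tunnel}). Backscattering along the edge then requires a path that cuts the sample, and such paths are controlled by Peierls' bound. Finally, we attach one absorbing contact to the edge. Its scattering matrix is a finite matrix which carries a flow close to $\pm\nu$. A finite unitary matrix has zero flow, so waves must escape to infinity.

The fractional moments and the self-avoiding expansion come from \cite{AM,AW}. The picture of tunnelling between closed edge channels is that of \cite{CC}, and percolation was used to localize Landau Hamiltonians in \cite{CH,Wa}. The flow of a unitary is due to Kitaev \cite[App.~C]{Ki}. Scattering formulas for the Chern number, close to our Lemma~\ref{L:flow}, appear in \cite{BGO,ST}.

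\section{The main results}

In this section we describe the model and state the two theorems.

\subsection{The bulk Hamiltonian}\label{SS:bulk}
The set of {\em sites} is $\Gamma=(\ZZ+\frac12)^2$, and $|\cdot|$ is the sup-norm. Let $H$ be a translation invariant self-adjoint operator on $\ell^2(\Gamma,\CC^N)$ with hopping range $r\ge1$. A {\em point} is a site together with one of the $N$ orbitals. Matrix elements are indexed by points, and we identify a set of sites with the set of its points. The projection onto a set $A$ is $\chi_A$.

\begin{assumption}\label{A:gap}
We fix a compact interval $I$ of positive length and $\lambda>0$ such that the distance from $I$ to the spectrum of $H$ exceeds $\lambda$.
\end{assumption}

Let $\Lambda_j$ be the projection onto $\{x_j>0\}$. The {\em Hall conductance} of a projection $P$ is
\begin{equation}\label{E:Kubo}
 \sigma(P)\ :=\ 2\pi i\,\Tr P\big[[P,\Lambda_1],[P,\Lambda_2]\big],
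\end{equation}
provided that the operator is trace class. Let $\nu$ be the Hall conductance of the spectral projection of $H$ below $I$. Up to sign, it is the Chern number of the Bloch bundle. We use two known facts.
\begin{enumerate}
\item[(H1)] Compress $H$ to a coordinate half-plane, and let $H^\#(t)$, $t\in S^1$, be its Fourier transform along the edge. The spectral flow of $H^\#(t)$ through any $E\in I$ is $\pm\nu$, cf.\ \cite[\S4]{Br}, \cite{GP}.
\item[(H2)] If the kernel of $P$ decays exponentially, then $\sigma(P)$ is, up to a universal sign, the Fredholm index of $PUP+1-P$, where $U(x)$ is the phase of $x_1+ix_2$, cf.\ \cite{ASS,EGS}. So within this class of projections, $\sigma$ is invariant under norm continuous deformations and under compact perturbations.
\end{enumerate}

\subsection{The Toeplitz operator of a disordered sample}
A {\em sample} is a set $X\subset\Gamma$. The potential $V$ takes independent, identically distributed values at the points of $\Gamma$, with a bounded density supported in $[-\lambda,\lambda]$. Each site of $X$ is {\em vacant} with probability $q\ge0$, independently of everything else. Let $X_\omega$ be the set of sites of $X$ which are not vacant. We study the operator
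\begin{equation}
 H_X\ :=\ \chi_{X_\omega}(H+V)\chi_{X_\omega}\qquad\text{on }\ \ell^2(X_\omega,\CC^N).
\end{equation}
All kernels are extended by zero to the missing sites.

\subsection{Networks}
A {\em network} is an infinite connected subgraph $\G$ of $\ZZ^2$. Let $w>16r$ be a multiple of $8$. The {\em block} of $b\in\ZZ^2$ is $Q_b=\{x\in\Gamma:|x-wb|<w/2\}$, and $\G_w$ is the union of the blocks of the vertices of $\G$. We say that a sample $X$ {\em has an edge} if there is an infinite self-avoiding path in $\ZZ^2$ whose blocks do not meet $X$.

\begin{definition}
A {\em cutset around} a vertex $v$ of $\G$ is the edge boundary of a finite connected set $U\ni v$ such that all components of $\G\setminus U$ are infinite. The {\em Peierls constant} of $\G$ is the least $K\in[1,\infty]$ such that, for all $v$ and $n$, there are at most $K^n$ cutsets around $v$ with $n$ edges.
\end{definition}

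By a theorem of Easo, Severo and Tassion \cite{EST}, an infinite connected locally finite graph has a finite Peierls constant if and only if it percolates uniformly. Our proofs use only the Peierls constant.

\begin{theorem}[Bulk-edge correspondence on a network]\label{T:edge}
There is $q_0>0$, and for every $K<\infty$ there is $w_0$, such that the following holds for $q\le q_0$ and $w\ge w_0$. Let $\G$ be a network with Peierls constant at most $K$, and let $X\supset\G_w$ be a sample which has an edge. Then, almost surely, the absolutely continuous spectrum of $H_X$ has multiplicity at least $|\nu|$ at almost every $E\in I$.
\end{theorem}

The number $q_0$ depends only on $H$, $I$ and the law of $V$, and $w_0$ depends in addition on $K$. The proof is given in Section~\ref{S:edge}.

\begin{remark}\label{R:sharp}
Join two sites of $X$ when their distance is at most $r$. If site percolation on this graph has $p_c=1$, then for every $q>0$ the operator $H_X$ is almost surely a direct sum of finite matrices. So percolation is necessary for the conclusion of the theorem.

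An example is the Sierpi\'nski gasket, the network of all $(i,j)\in\ZZ_{\ge0}^2$ with no binary digit $1$ in a common position. For each $k\ge1$, the blocks of $(2^k,0)$, $(2^k,1)$, $(0,2^k)$, $(1,2^k)$ separate the origin from infinity. Almost surely, all four are entirely vacant for infinitely many $k$.

We do not treat networks which percolate but contain no uniformly percolating subgraph. We also do not treat the case $V=0$, since the proof uses the randomness of $V$ to detune the holes.
\end{remark}

\subsection{Sierpi\'nski carpets}
Fix an integer $M\ge3$. Let $\Cp_M$ be the subgraph of $\ZZ^2$ induced by those $(i,j)\in\ZZ_{\ge0}^2$ for which, in every position, at least one of the base $M$ digits of $i$ and $j$ is $0$ or $M-1$. For $M=3$ this is the usual carpet. Its dimension, that is, its volume growth exponent, is
\[
 \frac{\log(4M-4)}{\log M}\ \longrightarrow\ 1\qquad(M\to\infty).
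\]
For $M\ge9$ this is less than the dimension $\log3/\log2$ of the gasket. Let $\widehat\Cp_M$ be the graph induced by those $(i,j)\in\ZZ^2$ with $(|i|,|j|)\in\Cp_M$.

\begin{theorem}[Quantum Hall effect on a carpet]\label{T:carpet}
Let $M\ge3$ and $q\le q_0$, and let $w$ be large enough.
\begin{enumerate}
\item[(a)] For $X=(\Cp_M)_w$, almost surely, the absolutely continuous spectrum of $H_X$ has multiplicity at least $|\nu|$ at almost every $E\in I$.
\item[(b)] Let $X=(\widehat\Cp_M)_w$ and $E\in I$, and let $P$ be the spectral projection of $H_X$ below $E$. Almost surely, the operator in \eqref{E:Kubo} is trace class and $\sigma(P)=\nu$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{S:carpet}.

\begin{remark}
If $\nu\ne0$, the projection in (b) satisfies no bound $|P(x,y)|\le C(1+|x|)^ae^{-\mu|x-y|}$. Under such a bound $\sigma(P)$ does not change when the axes are translated \cite{EGS}, and moving their crossing point to the centre of a large hole would give $\nu=0$. Thus $E$ lies neither in a spectral gap nor in a mobility gap in the usual sense.
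\end{remark}

\section{The geometry of the carpets}

In this section we count paths in the dual graph of a carpet. The vertices of the dual graph are the faces. Cutsets are simple cycles in this graph. Percolation on carpets was studied in \cite{Ku}, but we need bounds which are uniform in the starting point.

\begin{lemma}\label{L:carpet}
\begin{enumerate}
\item[(i)] The Peierls constants of $\Cp_M$ and $\widehat\Cp_M$ are finite.
\item[(ii)] There is $K_M$ such that at most $(1+|p|)K_M^n$ simple dual paths of $\widehat\Cp_M$ with $n\ge1$ edges start in the face containing a given point $p$ of the plane.
\item[(iii)] If a connected subgraph of the dual graph of $\widehat\Cp_M$ has at most $n$ edges and crosses both coordinate axes, then its faces lie within distance $Mn^{\log_2M}$ of the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be the set of integers $s\ge0$ all of whose digits are $0$ or $M-1$. Then $\Theta\cap[0,M^k)$ has $2^k$ elements. A {\em $k$-cell} is a square of the standard partition of the quadrant into $M^k\times M^k$ squares which meets $\Cp_M$, or a mirror image of such a square. A $k$-cell contains its entire $s$-th row and $s$-th column for every $s\in\Theta\cap[0,M^k)$.

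We give the central hole of a $k$-cell the {\em level} $k$. Unit squares have level $0$, and the outer face of $\Cp_M$ has level $\infty$. A face of level $k$ has at most $4M^k$ sides.

The rows and columns numbered $s$ and $M^k-1-s$, with $s\in\Theta\cap[0,M^{k-1})$, form $2^{k-1}$ disjoint circuits around the central hole of a $k$-cell. They separate it from all other faces of level at least $k$. Hence distinct faces of level at least $k$ are at dual distance at least $2^{k-1}$. Consider a simple dual path or cycle with $n$ edges, and discard one face of maximal level. At most $2^{1-k}n$ of the remaining faces have level at least $k$. Therefore
\begin{equation}\label{E:levels}
 \text{the levels of the remaining faces add up to at most }2n.
\end{equation}

(i) Let a random walk leave each face through a uniformly chosen side. Split a simple cycle through a given edge into two arcs, which run from this edge to the discarded face. By \eqref{E:levels}, two independent walks trace these arcs with probability at least $(4M^2)^{-n}$. There are at most $n$ choices for the lengths of the arcs. So at most $n(4M^2)^n$ simple cycles of length $n$ contain a given edge.

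It remains to locate one edge of a cutset $\partial U$ around $v$. For $s\in\Theta\cap[0,M^k)$ consider the part of the carpet on the lines $|i|\equiv s$ and $|j|\equiv s\pmod{M^k}$. These $2^k$ grids are edge-disjoint, and all their components are infinite. A finite connected set $U$ of diameter at least $2M^k$ meets every grid, so $|\partial U|\ge2^k$. Thus a cutset with $n$ edges lies within distance $2Mn^{\log_2M}+1$ of $v$. This leaves polynomially many choices for one of its edges, and (i) follows.

(ii) For $s\in\Theta$ the lines $i=\pm s$ and $j=\pm s$ lie entirely in $\widehat\Cp_M$. Take the least $k$ with $M^k\ge1+|p|$ and $2^k>n$. The path cannot cross all the $2^k$ parallel lines with $s\in\Theta\cap[M^k,M^{k+1})$, so its faces have level at most $k+1$. By \eqref{E:levels}, the random walk traces the path with probability at least $(4M^2)^{-n}M^{-k-1}$. Since $M^{k+1}\le(1+|p|)M^{n+2}$, this proves (ii).

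(iii) Take the least $k$ with $2^k>n$. To reach a face beyond distance $M^k$, the subgraph would have to cross $2^k$ parallel lines, one for each $s\in\Theta\cap[0,M^k)$.
\end{proof}

\section{Tunnelling between the holes}\label{S:tunnel}

In this section we bound the Green function by a sum over simple dual paths. The letters $C,c,\mu$ denote positive constants which depend only on $H$, $I$ and the law of $V$. Throughout, $z=E+i\eta$ with $E\in I$.

\subsection{Rooms and walls}
Let $\G$ be a network with Peierls constant at most $K$, and let $X\supset\G_w$. We allow vacancies to be restricted to a given subset $Y\subset X$. All estimates will be uniform in $X$ and $Y$. Graphs are drawn in the plane dilated by the factor $w$. The squares of the dilated grid are called {\em plaquettes}.

We consider two cases. In the first there is no further structure. In the second we fix a {\em crack}: a self-avoiding path $(o,c_1,c_2,\dots)$ in $\ZZ^2$ such that $o\in\G$ and no block $Q_{c_j}$ meets $X$. We then write $e_0=oc_1$, and we set $V=0$ within distance $w/4$ of $e_0$.

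The {\em walls} are the edges of $\G$, together with $e_0$ if there is a crack. The {\em rooms} are the faces of the union of $\G$ and the crack. Let $\D$ be the multigraph which has the rooms as vertices and one edge across each wall.

\begin{lemma}\label{L:cycles}
At most $(3K)^n$ simple cycles of $\D$ of length $n$ contain a given edge. If there is a crack, the rooms on the two sides of $e_0$ are different.
\end{lemma}

\begin{proof}
By planar duality, a simple cycle crosses exactly the edge boundary, in the union of $\G$ and the crack, of a finite connected set $U$ whose complement has only infinite components. The cycle crosses no edge $c_jc_{j+1}$, so $U\subset\G$. In particular the boundary of $U$ is not $\{e_0\}$, which gives the second claim.

If $o\in U$, the cycle consists of $e_0$ and a cutset around $o$. This gives at most $K^{n-1}$ cycles. Suppose that $o\notin U$, or that there is no crack. If all components of $\G\setminus U$ are infinite, the cycle is a cutset around an endpoint of the given wall. This gives at most $2K^n$ cycles. Otherwise the component $U'$ of $o$ is the only finite one, and $\partial U$ is the disjoint union of the two cutsets $\partial U'$ and $\partial(U\cup U')$ around $o$. This gives at most $(n-1)K^n$ cycles. The total is at most $(n+2)K^n\le(3K)^n$.
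\end{proof}

\subsection{Chains}
Two plaquettes are {\em neighbours} if they have a common side which is not one of the edges $c_jc_{j+1}$. Let $R\neq R'$ be rooms. A {\em chain} from $R$ to $R'$ is a sequence of walks $\gamma_1,\dots,\gamma_n$ through neighbouring plaquettes such that $\gamma_j$ starts in a room $R_{j-1}$ and ends in a room $R_j$, where $R=R_0,\dots,R_n=R'$ are distinct. The walk $\gamma_{j+1}$ may start anywhere in $R_j$. The {\em weight} of the chain is $\eps^{|\gamma_1|+\dots+|\gamma_n|}$. Let $Z(R,R')$ be the total weight of all chains from $R$ to $R'$.

\begin{lemma}\label{L:chains}
If $\eps\le10^{-4}/K$, then $Z(R,R')\le4\sum_\pi(80\eps)^{|\pi|}$, where $\pi$ runs over the simple paths from $R$ to $R'$ in $\D$.
\end{lemma}

\begin{proof}
The walls crossed by a chain form a walk in $\D$. Between two consecutive steps this walk makes a {\em passage} through a room. We call the passage {\em free} if the two steps belong to different $\gamma_j$, and {\em bound} otherwise. Each room has at most one free passage, and $R,R'$ have none.

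For consecutive steps $e,e'$, let $\kappa(e,e')$ be the total weight of the plaquette walks which join them without crossing a wall. Since $\sum_k(4\eps)^k\le2$,
\[
 \sum_{e'}\kappa(e,e')\le8,\qquad \sum_{e}\kappa(e,e')\le8.
\]
The parts of $\gamma_j$ before its first crossing and after its last crossing contribute at most $2$ each. Hence $Z(R,R')$ is at most the total weight of the walks in $\D$ with passages labelled as above, where a step weighs $4\eps$, a bound passage weighs $\kappa$, and a free passage weighs $1$.

An {\em excursion} is a labelled walk, with at most one free passage in each room, which returns to its initial room at the last step and not before. Let $\xi_m$ be the supremum over $e$ of the total weight of the excursions with first step $e$ and at most $m$ steps. By reversal, prescribing the last step gives the same supremum. We show by induction that $\xi_m\le1/16$.

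Erase the loops of an excursion as follows: on entering a room other than the initial one, jump to the last visit to that room. What remains is a simple cycle, or one step followed by its reverse. By Lemma~\ref{L:cycles} there are at most $(4K)^n$ such remainders with $n$ steps and first step $e$.

Consider the part erased in one room, between remaining steps $e'$ and $e''$. It is a sequence of shorter excursions separated by passages, of which at most one is free. We sum over these excursions one at a time. For those before the free passage we start from $e'$, and for those after it we start from $e''$. Each of them, with one adjacent bound passage, contributes at most $8\xi_{m-1}\le1/2$. So the erased part contributes at most $2\cdot2$ if there is a free passage, and at most $2\cdot8$ if there is none. The sum is $20$. Therefore
\[
 \xi_m\ \le\ \sum_{n\ge1}(4K\cdot4\eps\cdot20)^n\ <\ 1/16.
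\]

Now erase the loops of a walk from $R$ to $R'$ in the same way, starting with a jump to the last visit to $R$. A simple path $\pi$ remains. Each of its interior rooms contributes at most $20$. The rooms $R$ and $R'$ contribute at most $2$ each, because all passages in them are bound.
\end{proof}

\subsection{Absorbers}
Let $d(x,y)$ be the least number of hops of length at most $r$ which lead from $x$ to $y$ within $X$. Note that $d(x,y)\ge|x-y|/r$.

\begin{lemma}\label{L:absorb}
Let $X'\subset X$, and let $A\subset X'$ contain every site of $X'$ within distance $r$ of $\Gamma\setminus X'$. Let $|V'|\le\lambda$ and $0\le\eta\le1$. Then $L=\chi_{X'}(H+V')\chi_{X'}-z-i\chi_A$ is invertible on $\ell^2(X',\CC^N)$, and
\[
 \|L^{-1}\|\le C,\qquad |L^{-1}(x,y)|\le Ce^{-\mu d(x,y)}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|=1$ and $a=\|Lf\|$. The imaginary part of $\langle f,Lf\rangle$ gives $\|\chi_Af\|^2\le a$. The function $f'=f-\chi_Af$ is supported farther than $r$ from $\Gamma\setminus X'$, so $Lf'=(H+V'-z)f'$ on all of $\Gamma$. By Assumption~\ref{A:gap}, $\|f'\|\le C\|Lf'\|\le C(a+\sqrt a)$. Thus $1\le C(a+\sqrt a)$, and $a\ge c$. The same holds for $L^*$, which proves the first bound.

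The second bound is the Combes--Thomas estimate. For small $\mu$, conjugation by the function $\exp(\mu\min\{d(\cdot,y),m\})$ changes $L$ by at most $C\mu$ in norm, uniformly in $m$.
\end{proof}

We also need the a priori bound of \cite{AM} for dissipative operators. We include its short proof.

\begin{lemma}\label{L:apriori}
Let $u,v$ be points, and let $A$ be a bounded operator with $\IM A\le-\eta<0$ which does not depend on $V(u),V(v)$. The average of $|(A+V\chi_{\{u,v\}})^{-1}(u,v)|^{1/2}$ over $V(u),V(v)$ is at most $C$.
\end{lemma}

\begin{proof}
Let $u\ne v$, the case $u=v$ being simpler. Write $V(u)=s+s'$ and $V(v)=s-s'$. By the Schur complement formula, the compression of the inverse to $\{u,v\}$ is $(s-A')^{-1}$, where the $2\times2$ matrix $A'$ does not depend on $s$ and $\IM A'>0$. In a suitable orthonormal basis $A'$ is triangular, with diagonal entries $a_1,a_2$ and off-diagonal entry $b$. Positivity gives $|b|^2\le4\IM a_1\IM a_2$. Hence
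\[
 \|(s-A')^{-1}\|\ \le\ 2|s-a_1|^{-1}+2|s-a_2|^{-1}.
\]
The square root of the right side has a bounded integral over $|s|\le\lambda$, and $(s,s')$ has a bounded density with bounded support.
\end{proof}

\subsection{Resonators}
Let $\K$ be the set of sites of $X$ farther than $w/4$ from all walls, and let $\K_R$ be its part in the room $R$. Let $R_u$ denote the room which contains $u$. If there is a crack, let $B$ be the set of sites of $X$ within $w/4$ of $e_0$ and farther than $w/4$ from $\G$. Otherwise let $B=\emptyset$.

The {\em resonators} are the following disjoint subsets of $X_\omega$. For each room we take $\K_R\cap X_\omega$. For each vacant site $y$, in a fixed order, we take the sites of $X_\omega$ within distance $r$ of $y$ which are neither in $\K\cup B$ nor in an earlier resonator. If there is a crack, we assume that $Y$ is farther than $w$ from $o$, so that $V$ is random on all resonators.

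Let $\R$ be the union of the resonators. For $0<\eta\le1$ put
\[
 G=(H_X-z-i\chi_B)^{-1},\qquad W=(V+i)\chi_\R,\qquad L=G^{-1}-W,\qquad G_0=L^{-1}.
\]
Thus in $L$ the potential on the resonators is replaced by an absorber. Every site outside $X$ is farther than $w/2$ from $\G$, so Lemma~\ref{L:absorb} applies to $L$ with $A=B\cup\R$. The resolvent identity gives
\begin{equation}\label{E:T}
 G=G_0-G_0TG_0,\qquad T:=W-WGW.
\end{equation}
Set $g(x,y)=e^{-\mu d(x,y)/4}$ and $\tau(R,R)=1$. For $R\ne R'$ set
\[
 \tau(R,R')\ =\ \sum_\pi e^{-cw|\pi|},
\]
where $\pi$ runs over the simple paths from $R$ to $R'$ in $\D$.

\begin{proposition}\label{P:tunnel}
There are $q_0,c>0$ such that, for $q\le q_0$ and for $w$ large depending on $K$:
\begin{enumerate}
\item[(i)] $\EE|T(u,v)|^{1/2}\le C$ for all $u,v$;
\item[(ii)] $\EE|T(u,v)|^{1/2}\le C\tau(R_u,R_v)$ for $u,v\in\K$;
\item[(iii)] $\EE|G(x,y)|^{1/2}\le Cg(x,y)+C\sum_{u,v\in\K}g(x,u)\,\tau(R_u,R_v)\,g(v,y)$ for $x,y\in X$.
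\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Lemma~\ref{L:apriori}. For the other parts we cut $W$ and the resonators off to a large finite box. Since $\eta>0$, the resolvents converge strongly as the box grows. By Fatou's lemma it suffices to obtain bounds which do not depend on the box.

{\em Step 1. The expansion.} On $\R$ the finite matrix $T$ is the inverse of $W^{-1}+\chi_\R G_0\chi_\R$. Deleting the rows and columns of some resonators and inverting gives the matrix $T$ of the problem in which $W$ is set to zero on these resonators. Let $T'$ be obtained by deleting one resonator $\rho$. Block inversion gives, for $u\in\rho$ and $v\in\R\setminus\rho$,
\[
 T(u,v)\ =\ -\sum_{v_0\in\rho}\ \sum_{u_1\in\R\setminus\rho}T(u,v_0)\,G_0(v_0,u_1)\,T'(u_1,v).
\]
By iteration, $T(u,v)$ is the sum of the terms
\begin{equation}\label{E:term}
 (-1)^n\,T_0(u_0,v_0)\,G_0(v_0,u_1)\,T_1(u_1,v_1)\cdots G_0(v_{n-1},u_n)\,T_n(u_n,v_n).
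\end{equation}
Here $\rho_0,\dots,\rho_n$ are distinct resonators, $u_j,v_j\in\rho_j$, $u_0=u$ and $v_n=v$. The matrix $T_j$ is obtained by deleting $\rho_0,\dots,\rho_{j-1}$.

{\em Step 2. The average over the potential.} The operator $G_0$ does not depend on $V|_\R$, and $T_j$ does not depend on the values of $V$ on $\rho_0,\dots,\rho_{j-1}$. We bound the factors $G_0$ by Lemma~\ref{L:absorb}. Then we average over $V$ on $\rho_0$, on $\rho_1$, and so on, using Lemma~\ref{L:apriori} each time. The average of the square root of the modulus of \eqref{E:term} is at most
\[
 C^{n+1}\prod_{j=1}^ng(v_{j-1},u_j)^2.
\]
The square root is subadditive, so we may add these bounds.

{\em Step 3. The average over the vacancies.} The resonator of a vacant site $y$ has at most $C$ points, each within one hop of $y$. Any $k$ given distinct sites are all vacant with probability at most $q^k$. Hence the terms with $k$ consecutive vacancy resonators between two given points $v,u$ contribute at most
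\[
 C(Cq)^k\sum_{y_1,\dots,y_k}g(v,y_1)^2g(y_1,y_2)^2\cdots g(y_k,u)^2\ \le\ C(C'q)^k\,g(v,u).
\]
We used the triangle inequality for $d$ and the bound $\sum_yg(x,y)\le C$. Choose $q_0=1/(2C')$ and sum over $k\ge0$. Only the resonators of rooms remain, and consecutive ones are joined by a factor $Cg$.

{\em Step 4. Comparison with chains.} Let $v\in\K_R$ and $u\in\K_{R'}$ with $R\ne R'$, and put $d=d(v,u)$. If $d<\infty$, a shortest sequence of hops from $v$ to $u$ is a polygon of length at most $rd$. It stays away from the edges $c_jc_{j+1}$, so it meets a wall. Thus $rd\ge w/2$.

Cut the polygon into at most $6rd/w$ pieces of length at most $w/4$. Each piece meets at most four plaquettes. So the plaquettes of $v$ and $u$ are joined by a walk with $m$ steps, where $1\le m\le18rd/w$. Take $m$ minimal. A plaquette has $Nw^2$ points. Therefore the sum of $Cg(v,u)$ over $v$ and $u$ in these two plaquettes is at most $\eps^m$, where
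\[
 \eps\ =\ CN^2w^4e^{-\mu w/(72r)}.
\]
For large $w$ we have $\eps\le10^{-4}/K$ and $80\eps\le e^{-cw}$, with $c=\mu/(100r)$. It follows that, for $u,v\in\K$ in different rooms, the sum of all terms is at most $CZ(R_u,R_v)$. Lemma~\ref{L:chains} now gives (ii).

For (iii) insert \eqref{E:term} into \eqref{E:T}, and apply Step~3 also at the two ends. The terms which contain no resonator of a room, including $G_0(x,y)$, contribute at most $Cg(x,y)$. In the other terms, let $u$ be the first and $v$ the last point which belongs to the resonator of a room, and apply Step~4.
\end{proof}

\section{Proof of Theorem~\ref{T:edge}}\label{S:edge}

The proof has two steps. First we compute the flow of the scattering matrix of an absorbing strip on a clean half-plane. Then we show that a finite contact on the edge of $X$ has almost the same flow.

\subsection{Normalization}
Let $m(E)$ be the multiplicity of the absolutely continuous spectrum of $H_X$. By the Kato--Rosenblum theorem, $m$ does not change, up to a null set, if we add or remove finitely many sites or change finitely many values of $V$.

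Since $X$ has an edge, there is an infinite path whose blocks avoid $X$. Join it to $\G$ by a shortest path, and remove finitely many blocks from $X$. This produces a crack. After a translation and a rotation, $o=(0,0)$ and $c_1=(0,-1)$. The sites of $X$ within $w/4$ of $e_0$ form the rectangle
\[
 \Omega=\{|x_1|<w/4,\ -w/2<x_2<w/4\},\qquad\text{and}\qquad B=\{x\in\Omega:\ x_2<-w/4\}.
\]
We set $V=0$ on $\Omega$ and allow no vacancies in $\{|x|<2w\}$. We are now in the setting of Section~\ref{S:tunnel}. Let $B_\pm=\{x\in B:\pm x_1>0\}$, and let $R_\pm$ be the room which contains $B_\pm$.

\subsection{The flow}
The {\em flow} of an operator $S$ across the line $x_1=0$ is
\[
 F(S)\ :=\ \sum_{x_1>0>y_1}\big(|S(x,y)|^2-|S(y,x)|^2\big).
\]
If $S$ is a contraction on the finite dimensional space $\ell^2(B,\CC^N)$, then
\[
 F(S)=\Tr\Lambda_1(1-S^*S)-\Tr\Lambda_1(1-SS^*).
\]
Both traces lie between $0$ and $\rank(1-S^*S)=\rank(1-SS^*)$. Hence
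\begin{equation}\label{E:rank}
 |F(S)|\ \le\ \rank(1-S^*S).
\end{equation}

Consider the half-plane $\Gamma_+=\{x_2>-w/2\}$ and the strip $\Sigma=\{-w/2<x_2<-w/4\}$. Put
\[
 L_\infty=\chi_{\Gamma_+}H\chi_{\Gamma_+}-z-i\chi_\Sigma,\qquad G_\infty=L_\infty^{-1},\qquad S_\infty=1+2i\chi_\Sigma G_\infty\chi_\Sigma.
\]
By Lemma~\ref{L:absorb}, $G_\infty$ exists and decays exponentially, also for $\eta=0$.

\begin{lemma}\label{L:flow}
For $z=E\in I$ the operator $S_\infty$ is unitary on $\ell^2(\Sigma,\CC^N)$, and $F(S_\infty)=\pm\nu$.
\end{lemma}

\begin{proof}
Write $\chi=\chi_\Sigma$. Unitarity follows from $G_\infty-G_\infty^*=2iG_\infty\chi G_\infty^*=2iG_\infty^*\chi G_\infty$. The Fourier transform along the edge turns $S_\infty$ into a smooth loop of finite unitary matrices
\[
 S(t)=\sum_nS_ne^{int}=1+2i\chi\,G(t)\,\chi,\qquad G(t)=(H^\#(t)-E-i\chi)^{-1}.
\]
We have
\[
 F(S_\infty)=\sum_nn\Tr S_n^*S_n=\frac1{2\pi i}\int_0^{2\pi}\Tr S(t)^*S'(t)\,dt.
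\]
This is the winding number of $\det S(t)$, that is, the net number of eigenvalues of $S(t)$ which pass through $-1$. By continuity it does not depend on $E\in I$.

The eigenvalue branches of $H^\#(t)$ in the gap are analytic. So we may choose $E$ such that they cross $E$ with non-zero derivatives. The map $u\mapsto f=-i\chi u$ is an isomorphism from $\ker(H^\#(t)-E)$ onto $\ker(S(t)+1)$, with inverse $f\mapsto G(t)f$. For such a pair we also have $G(t)^*f=-u$. Differentiating $S(t)$, we obtain
\[
 \big\langle f,-iS(t)^*S'(t)f\big\rangle\ =\ -2\,\Big\langle u,\frac{dH^\#}{dt}\,u\Big\rangle.
\]
Thus the crossing forms of $S(t)$ at $-1$ and of $H^\#(t)$ at $E$ are non-degenerate and have opposite signatures. The winding number is therefore minus the spectral flow, and (H1) applies.
\end{proof}

\begin{lemma}\label{L:compare}
For $0<\eta\le1$, and for $x,y$ in opposite halves of $B$,
\[
 \EE|G(x,y)-G_\infty(x,y)|^{1/2}\ \le\ CK^2e^{-cw}
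\]
if $w$ is large, with a smaller constant $c$.
\end{lemma}

\begin{proof}
By symmetry let $x\in B_-$ and $y\in B_+$. We first compare $G_0$ with $G_\infty$. If $|x_1|>w/8$, then $|x-y|>w/8$, and both kernels are at most $Ce^{-cw}$. Otherwise we use the identity
\[
 G_0\chi_\Omega-\chi_\Omega G_\infty=G_0(\chi_\Omega L_\infty-L\chi_\Omega)G_\infty.
\]
The matrices of $L$ and $L_\infty$ agree on $\Omega$. So the operator in parentheses is supported within distance $r$ of the top and the two vertical sides of $\Omega$, hence at distance at least $w/8-r$ from $x$. In both cases $|G_0(x,y)-G_\infty(x,y)|\le Ce^{-cw}$.

Next, by \eqref{E:T},
\[
 G(x,y)-G_0(x,y)=-\sum_{u,v\in\R}G_0(x,u)\,T(u,v)\,G_0(v,y).
\]
A point of $\R$ outside $\K_{R_\pm}$ is at distance at least $w/4$ from $B_\pm$. By Lemma~\ref{L:absorb} and Proposition~\ref{P:tunnel}(i), the terms with $u\notin\K_{R_-}$ or $v\notin\K_{R_+}$ contribute at most $Ce^{-cw}$ to the moment of order $1/2$.

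By Proposition~\ref{P:tunnel}(ii), the remaining terms contribute at most $C\tau(R_-,R_+)$. A simple path from $R_-$ to $R_+$ is either the single step across $e_0$, or forms a simple cycle together with this step. Lemma~\ref{L:cycles} therefore gives
\[
 \tau(R_-,R_+)\ \le\ e^{-cw}+\sum_{n\ge1}(3K)^{n+1}e^{-cwn}\ \le\ CK^2e^{-cw}.\qedhere
\]
\end{proof}

\subsection{End of the proof}
Let $\Phi(z)=\chi_B(H_X-z)^{-1}\chi_B$. For almost every $E$, the limit $\Phi=\Phi(E+i0)$ exists almost surely, and
\[
 m(E)\ \ge\ \rank\IM\Phi,
\]
cf.\ \cite{GT}. Moreover, $m(E)$ is the supremum of such ranks over all finite sets, so it is jointly measurable in $E$ and the disorder.

Fix such an $E\in I$. As $\eta\to0$, the matrix $1+2i\chi_BG\chi_B$ converges to
\[
 S=(1+i\Phi)(1-i\Phi)^{-1},\qquad\text{and}\qquad 1-S^*S=4\,(1+i\Phi^*)^{-1}\,(\IM\Phi)\,(1-i\Phi)^{-1}.
\]
Thus $S$ is a contraction, and \eqref{E:rank} gives $m(E)\ge|F(S)|$.

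The entries of $S$ and $S_\infty$ have modulus at most one, and $B$ has at most $Nw^2$ points. The terms of $F(S_\infty)$ with $x$ or $y$ outside $B$ add up to at most $Ce^{-cw}$. So Lemma~\ref{L:compare} and Fatou's lemma give
\[
 \EE|F(S)-F(S_\infty)|\ \le\ CK^2w^4e^{-cw}\ \le\ 1/4
\]
for $w\ge w_0$. By Lemma~\ref{L:flow}, with probability at least $3/4$ we have $|F(S)|>|\nu|-1$. Since $m(E)$ is an integer or infinite, it follows that $m(E)\ge|\nu|$ with probability at least $3/4$.

Let $J\subset I$ be an interval with rational endpoints. The Lebesgue measure of $\{E\in J:m(E)\ge|\nu|\}$ does not depend on any finite set of the random variables. By Kolmogorov's zero-one law it is almost surely constant, and by Fubini's theorem the constant is at least $\frac34|J|$. The Lebesgue density theorem now shows that, almost surely, $m(E)\ge|\nu|$ for almost every $E\in I$.\hfill$\square$

\section{Proof of Theorem~\ref{T:carpet}}\label{S:carpet}

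Part (a) follows from Theorem~\ref{T:edge} and Lemma~\ref{L:carpet}(i). For part (b) we show that the Fermi projection decays exponentially in the metric of the dual graph, and then we fill the distant holes. We use Section~\ref{S:tunnel} with $\G=\widehat\Cp_M$ and no crack, so that $G=(H_X-z)^{-1}$. Constants may now depend on $M$ and $w$. Let $D(x,y)$ be the distance between $R_x$ and $R_y$ in $\D$.

\begin{lemma}\label{L:Fermi}
Let $w$ be large, $X\supset\G_w$, $Y\subset X$ and $E\in I$. Almost surely $E$ is not an eigenvalue of $H_X$. Uniformly in $X$ and $Y$,
\[
 \EE|P(x,y)|\ \le\ C(1+|x|+|y|)\,e^{-D(x,y)}.
\]
\end{lemma}

\begin{proof}
For large $w$, Lemma~\ref{L:carpet}(ii) gives $\tau(R_u,R_v)\le C(1+|u|)e^{-D(u,v)}$. Since $D(x,u)\le2|x-u|/w+2$, we also have $g(x,u)\le Ce^{-\mu|x-u|/(8r)}e^{-D(x,u)}$. Hence Proposition~\ref{P:tunnel}(iii) yields
\begin{equation}\label{E:Gdecay}
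 \EE|G(x,y)|^{1/2}\ \le\ C(1+|x|+|y|)\,e^{-D(x,y)}
\end{equation}
for $0<\eta\le1$. By taking adjoints it holds for $0<|\eta|\le1$. In particular $\eta\,G(x,x)\to0$ in probability as $\eta\to0$, so almost surely $E$ is not an eigenvalue.

Write $P$ as the integral of the resolvent around a rectangle. Let one side be $\{E+i\eta:|\eta|\le1\}$, and let the other sides be at distance at least one from the spectrum. On those sides we use the Combes--Thomas estimate. On the first side we use \eqref{E:Gdecay} and the inequality $|G(x,y)|\le|\eta|^{-1/2}|G(x,y)|^{1/2}$, in which $|\eta|^{-1/2}$ is integrable.
\end{proof}

\subsection{Convergence of the Kubo formula}
Consider the triples $(x,y,y')$ such that one coordinate axis separates $x$ from $y$ and the other separates $y$ from $y'$. Put $n=D(x,y)+D(y,y')$. The axes consist of walls. So Lemma~\ref{L:carpet}(iii), applied to the union of two shortest dual paths, shows that all three points lie within distance $wMn^{\log_2M}$ of the origin.

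Since $|P(x,y)|\le1$, the Cauchy--Schwarz inequality and Lemma~\ref{L:Fermi} give
\begin{equation}\label{E:summable}
 \EE|P(x,y)P(y,y')|\ \le\ C(1+|x|+|y|+|y'|)\,e^{-n/2}.
\end{equation}
The number of triples with a given $n$ grows polynomially in $n$. Hence the right side is summable over all these triples. Therefore $[P,\Lambda_1][P,\Lambda_2]$ and $[P,\Lambda_2][P,\Lambda_1]$ are almost surely trace class. Moreover, $\sigma(P)$ is an absolutely convergent sum over these triples of the products $P(y',x)P(x,y)P(y,y')$, with bounded coefficients.

\subsection{Filling the holes}
Let $X_k=X\cup\{|x|>k\}$, with vacancies allowed only in $X\cap\{|x|\le k\}$. Let $P_k$ be the corresponding Fermi projection. Extend the operators $H_X$ and $H_{X_k}$ to the missing sites by a constant larger than $E$. This does not change their Fermi projections.

The extension of $H_{X_k}$ differs from $H+V$ by an operator of finite rank. Thus $E$ is not in its essential spectrum, and by Lemma~\ref{L:Fermi} it is almost surely not an eigenvalue. So $P_k$ decays exponentially and is a compact perturbation of the Fermi projection of $H+V$. By Assumption~\ref{A:gap}, the gap stays open along $H+sV$, $0\le s\le1$. Hence (H2) gives $\sigma(P_k)=\nu$ almost surely.

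As $k\to\infty$, the extended operators converge strongly to the extension of $H_X$. Almost surely $E$ is not an eigenvalue of the limit, so $P_k\to P$ strongly. Each term of the sum for $\sigma(P_k)$ therefore converges in $L^1$ of the probability space, and the bound \eqref{E:summable} is uniform in $k$. It follows that $\EE|\sigma(P_k)-\sigma(P)|\to0$. Hence $\sigma(P)=\nu$ almost surely.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AM} M.~Aizenman and S.~Molchanov, {\em Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. {\bf157} (1993).

\bibitem{AW} M.~Aizenman and S.~Warzel, {\em Random operators}, Grad. Stud. Math. {\bf168}, Amer. Math. Soc., 2015.

\bibitem{ASS} J.~Avron, R.~Seiler and B.~Simon, {\em Charge deficiency, charge transport and comparison of dimensions}, Comm. Math. Phys. {\bf159} (1994).

\bibitem{BY} S.~Becker and M.~Yang, {\em Don't mind the gap: absolutely continuous edge spectrum in a mobility gap}, arXiv:2609.25000.

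\bibitem{Bi} T.~Biesenthal et al., {\em Fractal photonic topological insulators}, Science {\bf376} (2022).

\bibitem{BW} A.~Bols and A.~H.~Werner, {\em Absolutely continuous edge spectrum of Hall insulators on the lattice}, arXiv:2101.08603.

\bibitem{BGO} G.~Br\"aunlich, G.~M.~Graf and G.~Ortelli, {\em Equivalence of topological and scattering approaches to quantum pumping}, Comm. Math. Phys. {\bf295} (2010).

\bibitem{Br} M.~Braverman, {\em The spectral flow of a family of Toeplitz operators}, with an appendix by K.~van den Dungen, Lett. Math. Phys. {\bf109} (2019).

\bibitem{BCN} M.~Brzezi\'nska, A.~M.~Cook and T.~Neupert, {\em Topology in the Sierpi\'nski--Hofstadter problem}, arXiv:1807.00367.

\bibitem{CC} J.~T.~Chalker and P.~D.~Coddington, {\em Percolation, quantum tunnelling and the integer Hall effect}, J. Phys. C {\bf21} (1988).

\bibitem{CH} J.-M.~Combes and P.~D.~Hislop, {\em Landau Hamiltonians with random potentials: localization and the density of states}, Comm. Math. Phys. {\bf177} (1996).

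\bibitem{DSZ} A.~Drouot, J.~Shapiro and X.~Zhu, {\em Absolutely continuous spectrum for truncated topological insulators}, arXiv:2410.02157.

\bibitem{DZ} A.~Drouot and X.~Zhu, {\em Topological edge spectrum along curved interfaces}, arXiv:2311.00918.

\bibitem{EST} P.~Easo, F.~Severo and V.~Tassion, {\em Counting minimal cutsets and $p_c<1$}, Forum Math. Pi {\bf13} (2025).

\bibitem{EGS} A.~Elgart, G.~M.~Graf and J.~H.~Schenker, {\em Equality of the bulk and edge Hall conductances in a mobility gap}, Comm. Math. Phys. {\bf259} (2005).

\bibitem{FHMF} M.~Fremling, M.~van Hooft, C.~Morais Smith and L.~Fritz, {\em Existence of robust edge currents in Sierpi\'nski fractals}, arXiv:1906.07387.

\bibitem{GT} F.~Gesztesy and E.~Tsekanovskii, {\em On matrix-valued Herglotz functions}, Math. Nachr. {\bf218} (2000).

\bibitem{GP} G.~M.~Graf and M.~Porta, {\em Bulk-edge correspondence for two-dimensional topological insulators}, Comm. Math. Phys. {\bf324} (2013).

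\bibitem{Ha} Y.~Hatsugai, {\em Chern number and edge states in the integer quantum Hall effect}, Phys. Rev. Lett. {\bf71} (1993).

\bibitem{IKY} A.~A.~Iliasov, M.~I.~Katsnelson and S.~Yuan, {\em Hall conductivity of Sierpinski carpet}, arXiv:1907.09310.

\bibitem{KRS} J.~Kellendonk, T.~Richter and H.~Schulz-Baldes, {\em Edge current channels and Chern numbers in the integer quantum Hall effect}, Rev. Math. Phys. {\bf14} (2002).

\bibitem{Ki} A.~Kitaev, {\em Anyons in an exactly solved model and beyond}, Ann. Physics {\bf321} (2006).

\bibitem{Ku} T.~Kumagai, {\em Percolation on pre-Sierpinski carpets}, in: New trends in stochastic analysis, World Scientific, 1997.

\bibitem{LT} M.~Ludewig and G.~C.~Thiang, {\em Cobordism invariance of topological edge-following states}, Adv. Theor. Math. Phys. {\bf26} (2022).

\bibitem{ST} H.~Schulz-Baldes and D.~Toniolo, {\em Dimensional reduction and scattering formulation for even topological invariants}, arXiv:1811.11781.

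\bibitem{Wa} W.-M.~Wang, {\em Microlocalization, percolation, and Anderson localization for the magnetic Schr\"odinger operator with a random potential}, J. Funct. Anal. {\bf146} (1997).

\end{thebibliography}

\end{document}
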